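\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\def\tr{{\,{\rm tr}}}
\def\Op{{\rm Op}}
\def\FP{F_{\rm P}}
\def\PP{{\cal P}}
\def\UU{{\cal U}}
\def\EE{{\mathbb E}}

\begin{document}

\title{Time scales of entanglement in regular echo dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under regular echo dynamics with perturbation strength $\delta$, a coherent state is believed to become entangled on the classical time scale $1/\delta$. We prove that this is true for $\delta\ll\hbar$ and generically false otherwise: purity then decays on the much shorter scale $\delta^{-1/2}$, with a quartic onset. We obtain the decay law for small, finite and large $\delta/\hbar$, for arbitrarily coupled subsystems and any Diophantine torus. For $\delta\sim\hbar$ the decay proceeds in two stages separated by a plateau. For two coupled degrees of freedom and weak perturbations we follow it almost up to $\delta t\sim\hbar^{-1/2}$. Purity revives at caustics, where it ceases to be independent of $\hbar$ at $\delta t\sim\hbar^{-1/6}$. The Jaynes-Cummings model serves as an explicit example.
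\end{abstract}

\maketitle

When Loschmidt objected to Boltzmann that a gas can be made to retrace its history, he had a perfect reversal in mind. The imperfect reversal, in which the Hamiltonian is changed by $\delta V$ on the way back, has become a standard test of quantum stability \cite{Peres,Review}. In a composite system it leaves the parts entangled, and the purity of one part after the echo is called purity-fidelity, $\FP(t)$ \cite{Spinecho}. Here we determine $\FP$ with controlled errors for coherent states in regular systems. We show that it starts as $1-\kappa\delta^2t^4$ on average, with an explicit classical constant $\kappa$, unless $\delta\ll\hbar$. The classical time scale of entanglement is therefore $\delta^{-1/2}$. The accepted scale $1/\delta$ belongs to a quantum regime, although it does not contain $\hbar$.

The latter scale was found by Prosen, Seligman and \v Znidari\v c \cite{PSZ}, who obtained $\FP=1-(\delta t/K)^2+\cdots$ from a linear stability argument. For uncoupled subsystems \v Znidari\v c and Prosen \cite{ZP} extended this to all orders, $\FP=\det[1+(\delta t)^2u]^{-1/2}$ with a classical matrix $u$, and argued that $\delta$ need only be small compared to one; see also \cite{Thesis,Review}. For forward evolution there are semiclassical trajectory sums \cite{Jacquod,Ribeiro}, numerical comparisons with classical entropies \cite{Casati}, and a general Gaussian theory that expresses entanglement through the stability matrix up to the Ehrenfest time \cite{Lerose}. Our results establish the laws of \cite{PSZ,ZP} where they hold and replace them where they fail. They also show that the Gaussian value of the purity can be wrong long before the packet has spread.

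The idea is simple. In action-angle variables the time integral of the perturbation is $t\bar V(I)+W(\theta+\omega(I)t)-W(\theta)$, where $\bar V$ is the angle average. The bounded term $W$ is known to cause the freeze of fidelity and purity when $\bar V=0$ \cite{Freeze,Thesis}, and it is dropped in \cite{ZP} when $\bar V\neq0$. But a narrow packet is entangled by the {\em second derivatives} of this integral. Those of the first term grow as $t$, whereas those of the second grow as $t^2$. To turn this observation into a proof we use a quantum Birkhoff normal form and a rescaling in which $\hbar/\delta$ plays the role of Planck's constant.

We work in $L^2({\mathbb R}^{d_1})\otimes L^2({\mathbb R}^{d_2})$, with $d=d_1+d_2$ and phase space points $z=(z_1,z_2)$, $z_j=(x_j,p_j)$. The operators $H$ and $H+\delta V$ are self-adjoint, with smooth Weyl symbols of tempered growth that may have expansions in $\hbar$. Classical limits are denoted by the same letters. We put
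\begin{equation}
M(t)=e^{i(H+\delta V)t/\hbar}e^{-iHt/\hbar},\quad \FP(t)=\PP[M(t)\psi_0],
\end{equation}
where $\PP[\psi]=\tr_1(\tr_2|\psi\rangle\langle\psi|)^2$. The quantity $\PP^{1/4}$ is the Schatten 4-norm of the kernel $\psi(x_1,x_2)$. It is bounded by $\|\psi\|$ and is invariant under local unitaries, which include all phase space translations. The state $\psi_0$ is the coherent state at $z_0$ with covariance matrix $\hbar/2$. Other Gaussian product states reduce to it by local linear changes of variables.

By regular dynamics we mean that there are canonical coordinates $z=Z(I,\theta)$, with $\theta$ on the $d$-torus and $z_0=Z(0,0)$, in which $H=h(I)+O(|I|^\infty)$. With $\omega(I)=h'(I)$, we require $\omega_0=\omega(0)$ to be Diophantine, so that $|k\cdot\omega_0|^{-1}$ is bounded by a power of $|k|$ for integer $k\neq0$. This covers almost all tori of a nondegenerate integrable system as well as KAM tori. No restriction is placed on the coupling in $H$. Let $V_k$ be the Fourier coefficients of $V(Z(0,\theta))$ and
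\begin{equation}
W(\theta)=\sum_{k\neq0}W_ke^{ik\cdot\theta},\qquad W_k=\frac{V_k}{ik\cdot\omega_0}.
\end{equation}
We abbreviate $\Omega=h''(0)$, $\nu=\bar V'(0)$, $B=\bar V''(0)$ and $\lambda=\delta/\hbar$. Limits refer to $\hbar\to0$ with $\hbar^{m}\le\delta\le\hbar^{1/m}$, where $m$ is arbitrarily large but fixed.

A Gaussian state with covariance $\hbar TT^{\rm t}/2$, $T$ symplectic, has purity $P(T)=\det[(TT^{\rm t})_{11}]^{-1/2}$, where the block refers to $z_1$. With $D(\theta)$ the Jacobian matrix of $Z$ at $(0,\theta)$ we define, for symmetric $X$,
\begin{equation}
\Pi(\theta,X)=P\left(D(\theta)\begin{pmatrix}1&0\\-X&1\end{pmatrix}D(0)^{-1}\right).
\end{equation}
For a function $v(I)$ we write $\Pi[v]=\Pi(-v'(0),v''(0))$. This is the purity obtained by linearizing the map $\theta\to\theta-v'(I)$, and it does not depend on $\hbar$.

We quote two standard facts. A {\em packet} is a phase space translate of $\hbar^{-d/4}a(x/\sqrt\hbar)$ whose profile $a$ stays bounded in the Schwartz space ${\cal S}$. On the torus it is periodized.

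(i) There is a bounded Fourier integral operator $\UU$ from Floquet-periodic functions of $\theta$ to our Hilbert space that quantizes $Z$ \cite{CdV,HSV}. On states localized at small $\hat I=-i\hbar\partial_\theta$, and up to $O(\hbar^\infty)$, it is isometric and obeys $A\,\UU=\UU\,\Op(A\circ Z+\hbar A_1+\cdots)$ for Weyl operators $A$. Here
\begin{equation}
\Op(g)=\sum_ke^{ik\cdot\theta}g_k(\hat I+\hbar k/2).
\label{eq:op}
\end{equation}
Where $Z$ has a generating function $S(x,I)$, the kernel of $\UU$ in the action representation is $e^{iS/\hbar}$ times a smooth nonvanishing amplitude. $\UU$ moves the center of a packet by $Z$. It acts on the profile by the metaplectic operator of the Jacobian, up to $O(\sqrt\hbar)$ and a phase independent of the profile \cite{Vacossin}.

(ii) Let all derivatives of a Hamiltonian be bounded. For bounded times, the Gaussian transported by the classical orbit and its stability matrix, with a suitable phase, solves the Schr\"odinger equation up to $\hbar^{3/2}$ times a packet \cite{Hepp}. Its error is thus $O(\sqrt\hbar)$, uniformly in those bounds. The same holds on the torus, since periodization commutes with (\ref{eq:op}).

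We first bring the echo to normal form, following the construction in \cite{CdV,HSV}. Expand the symbol of $\UU^{-1}(H+\delta V)\UU$ by total degree in $(I,\delta,\hbar)$. A commutator of terms of degrees $a$ and $b$, divided by $\hbar$, has degree $a+b-1$. Take an angle-dependent term $f(\theta)I^\alpha\delta^j\hbar^l$ of lowest degree. The Diophantine condition gives a smooth solution of $\omega_0\cdot\nabla w=f-\bar f$. We conjugate with $e^{-i\Op(G)/\hbar}$, where $G=wI^\alpha\delta^j\hbar^l$ and powers of $I$ are cut off away from $I=0$. This replaces $f$ by its mean $\bar f$ and otherwise changes only terms of higher degree.

We do this up to a degree $N$, first at $\delta=0$. The generators then contain a factor $\hbar$, so the unitaries are pseudodifferential and can be absorbed in $\UU$. All remaining generators contain a factor $\delta$, and their unitaries form a finite product
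\begin{equation}
Q=e^{-i\lambda W}\prod_je^{-i\lambda\Op(g_j)},\quad g_j=O(|I|+\delta+\hbar).
\end{equation}
The conjugated symbol is $h_\delta(I)+r_N$, with $r_N=O((|I|+\delta+\hbar)^N)$ and $h_\delta=h_0+\delta v$. Up to the order retained, $h_0=h+O(\hbar)$ and $v=\bar V+O(\delta+\hbar)$, because Poisson brackets with $h$ have zero angle average.

To bound the remainder put $\varrho=\sqrt\hbar+\delta$ and $K_n=(\varrho^2+\hat I^2)^n$. By (i), $\psi_0=\UU\varphi_0+O(\sqrt\hbar)$ with a Gaussian $\varphi_0$, in which $\langle K_n\rangle=O(\varrho^{2n})$ for all $n$. Unitary functions of $\hat I$ preserve these bounds. So do the factors of $Q$, by Gronwall's inequality: their generators are $O(|I|+\varrho)$ with all angle derivatives, so (\ref{eq:op}) gives $|\langle[\Op(G),K_n]\rangle|\le c_n\hbar\langle K_n\rangle$. By Duhamel's formula, dropping $r_N$ therefore costs $O(t\varrho^N/\hbar)$. All times below obey $t\le\hbar^{-m-1}$, so for large $N$
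\begin{equation}
M(t)\psi_0=\UU\,Q\,e^{i\delta t\,v(\hat I)/\hbar}\,Q_t^\dagger\varphi_0+O(\sqrt\hbar),
\label{eq:master}
\end{equation}
where $Q_t=e^{ith_0(\hat I)/\hbar}Qe^{-ith_0(\hat I)/\hbar}$.

Since $\|Q-1\|=O(\lambda)$, facts (i) and (ii) give at once, uniformly for bounded $\delta t$,
\begin{equation}
\FP(t)=\Pi[\delta t\,\bar V]+o(1)\qquad(\lambda\to0).
\label{eq:old}
\end{equation}
This proves the law of \cite{PSZ} to all orders for $\delta\ll\hbar$. For uncoupled subsystems it is the determinant of \cite{ZP}.

Our main result concerns general $\lambda$. Let $\hat\zeta=(\hat z-z_0)/\sqrt\hbar$, and let $L$ be the $d\times2d$ matrix $\partial\omega/\partial z$ at $z_0$. The components of $L\hat\zeta$ commute. {\em Uniformly in $\lambda$ and for bounded $\delta t^2$,}
\begin{equation}
\FP(t)=\PP\big[e^{i\lambda W(\omega_0t+\sqrt\hbar\,tL\hat\zeta)}\psi_0\big]+o(1).
\label{eq:cross}
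\end{equation}
{\em For $\lambda\to\infty$ this becomes the classical law}
\begin{equation}
\FP(t)=\Pi\big(0,\delta t^2\,\Omega W''(\omega_0t)\Omega\big)+O(\sqrt\delta+\lambda^{-1/2}).
\label{eq:new}
\end{equation}

To prove this it suffices to treat sequences on which $\lambda$ has a limit in $[0,\infty]$. We put $\sigma=t\sqrt\delta$, which is bounded, so $\delta t\to0$. If $\lambda\to0$, both sides of (\ref{eq:cross}) tend to one, by (\ref{eq:old}).

Next let $\lambda\to\infty$. We rescale $(I,\theta)=\sqrt\delta\,(I',\theta')$, so that the primed variables have Planck constant $1/\lambda$. Each factor to the right of $\UU$ in (\ref{eq:master}) is now a propagator over unit time. Up to signs, the Hamiltonians are $W$, $g_j$, $tv$ and the transported symbols $W^t$, $g_j^t$. By (\ref{eq:op}) the latter are given exactly by
\begin{equation}
g^t=\sum_kg_k(I)\,e^{ik\cdot\theta+it[h_0(I+\hbar k/2)-h_0(I-\hbar k/2)]/\hbar}.
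\end{equation}
Each derivative in $I'$ produces at most one factor $t$, accompanied by $\sqrt\delta$ and a power of $k$. Hence all these Hamiltonians have uniformly bounded derivatives in the primed variables, and (ii) applies with error $O(\lambda^{-1/2})$. On bounded sets of the primed variables we have, with all derivatives,
\begin{align}
W^t&=W(\omega_0t+\sigma\Omega I')+O(\sqrt\delta),\nonumber\\
tv&={\rm const}+\sigma\nu\cdot I'+O(\sqrt\delta),
\end{align}
while the other Hamiltonians are constant up to $O(\sqrt\delta)$. Along the orbit of the origin, therefore, $\theta'=O(1)$ and $I'=O(\sqrt\delta)$. Up to $O(\sqrt\delta)$ its stability matrix is the shear $\theta\to\theta-XI$ with $X=\sigma^2\Omega W''(\omega_0t)\Omega$. At its end point the Jacobian of $Z$ is $D(0)+O(\sqrt\delta)$, so (i) gives (\ref{eq:new}).

Now expand the exponent in (\ref{eq:cross}) in $\hat\zeta$. The linear term is a translation, the quadratic term produces the same shear, and the remainder has norm $O(\sigma^3\lambda^{-1/2})$ on $\psi_0$. This proves (\ref{eq:cross}) for $\lambda\to\infty$.

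Finally let $\lambda\to\lambda_0\in(0,\infty)$. The bounds on $\langle K_n\rangle$ show that the factors containing $g_j$ act as $1+O(\sqrt\hbar)$. Writing $e^{i\lambda W}=\sum_kf_ke^{ik\cdot\theta}$, we obtain up to $O(\sqrt\hbar)$
\begin{align}
M(t)\psi_0&=\UU e^{-i\lambda W}\sum_kf_ke^{ik\cdot\theta}e^{iE_k(\hat I)/\hbar}\varphi_0,
\label{eq:cat}\\
E_k(I)&=t[h_\delta(I+\hbar k)-h_0(I)].\nonumber
\end{align}
The $f_k$ decay rapidly, so limits may be taken term by term. Since now $t=O(\hbar^{-1/2})$, we have
\[
E_k(\hat I)/\hbar=\lambda t[\bar V(0)+\nu\cdot\hat I]+t\,k\cdot(\omega_0+\Omega\hat I)
\]
up to terms of norm $O(\sqrt\hbar)$ on $\varphi_0$. Every term of (\ref{eq:cat}) is thus a packet at $\theta=0$, on which $e^{ik\cdot\theta}$ and $e^{-i\lambda W}$ can be replaced by their values at zero. The sum becomes $e^{i\lambda W(\omega_0t+t\Omega\hat I)}\varphi_0$, apart from a common phase and translation. By (i), $\UU$ converts $\Omega\hat I$ into $\sqrt\hbar L\hat\zeta$, which completes the proof.

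The same steps yield two variants. With $\hbar=0$ in the symbols they compute the stability matrix of the classical echo, which $r_N$ changes by at most $\delta^{N-2}$ times a fixed power of $t$. By (ii), Eq.~(\ref{eq:new}) therefore also holds for $\hbar\to0$ at fixed small $\delta$. Replacing $M$ by $M^\dagger$ reverses the order of the factors and changes the sign of $W$ in the result. This covers the forward evolution of weakly coupled subsystems studied in \cite{ZP}.

To read off the time scale, let $\lambda$ be bounded away from zero and let $\sigma$ be small. With the translation removed, the state in (\ref{eq:cross}) is $\psi_0+\phi$ with $\|\phi\|=O(\sigma^2)$. Its purity is $1-2\|\phi_\perp\|^2+O(\sigma^6)$, where $\phi_\perp$ is the part orthogonal to $\psi_0$ in both factors. Denote by $l_j(k)=\nabla_{z_j}(k\cdot\omega)$ the gradients at $z_0$. Then
\[
\phi_\perp=-i\sigma^2\sum_kW_ke^{ik\cdot\omega_0t}(l_1\cdot\hat\zeta_1)(l_2\cdot\hat\zeta_2)\psi_0+O(\sigma^3).
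\]
Averaging over the fast phases $\omega_0t$ gives
\begin{align}
\overline{\FP}&=1-\kappa\,\delta^2t^4+O(\sigma^5)+o(1),
\label{eq:quartic}\\
\kappa&=\frac12\sum_{k\neq0}\frac{|V_k|^2}{(k\cdot\omega_0)^2}\,|l_1(k)|^2|l_2(k)|^2.\nonumber
\end{align}
These phases equidistribute in any fixed interval of $\sigma$. So if $\kappa>0$ and $\varepsilon$ is small, the time at which $\FP$ first reaches $1-\varepsilon$ lies between two constant multiples of $\delta^{-1/2}$. At such times $\Pi[\delta t\bar V]\to1$. {\em For $\kappa>0$, the law (\ref{eq:old}) therefore holds if and only if $\delta/\hbar\to0$.}

The condition $\kappa>0$ only asks for one harmonic of $V$ whose frequency depends on both subsystems. It fails for harmonic $H$ and for perturbations that commute with $H$. It is met by two uncoupled anharmonic oscillators as soon as $V$ has a harmonic involving both angles.

For $\lambda\to\lambda_0\in(0,\infty)$ we can also follow the decay up to $t\sim1/\delta$. Put
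\[
v_k(I)=t[\delta\bar V(I)+\hbar k\cdot\omega(I)],\quad z^{(k)}=Z(0,-v_k'(0)).
\]
{\em Let $\delta t$ be bounded, and suppose that $|z_j^{(k)}-z_j^{(k')}|/\sqrt\hbar\to\infty$ for $j=1,2$ and any two distinct harmonics $k,k'$ of $e^{i\lambda_0W}$. Then}
\begin{equation}
\FP(t)=\sum_k|f_k|^4\,\Pi[v_k]+o(1).
\label{eq:two}
\end{equation}
Indeed, $(E_k-v_k)/\hbar$ is now bounded with its derivatives, so it acts on $\varphi_0$ as a constant phase up to $O(\sqrt\hbar)$. The functions of $\theta$ in (\ref{eq:cat}) likewise act as phases on each term. By (i) and (ii), the $k$th term is then $f_k$ times a Gaussian at $z^{(k)}$ with purity $\Pi[v_k]$. Separation in $z_2$ removes the cross terms from the reduced density matrix. Separation in $z_1$ makes the remaining terms orthogonal in the limit, which gives (\ref{eq:two}).

For $\delta t\to0$ the separations are $\hbar t\,[\,|l_j(k-k')|+o(1)]$. If these gradients do not vanish, purity-fidelity thus rests on the plateau $\sum_k|f_k|^4$ for $\hbar^{-1/2}\ll t\ll1/\delta$. The corresponding plateau in the freeze of fidelity is $|f_0|^2$ \cite{Freeze}, but here we need not assume $\bar V=0$. If moreover $Z$ is analytic, the points stay separated for all but countably many fixed values of $\delta t$, and (\ref{eq:two}) describes the second stage of the decay.

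We now return to weak perturbations and ask how long (\ref{eq:old}) survives when $\tau=\delta t$ grows. We take $d_1=d_2=1$. Let $\Delta(\theta)=\det[\partial z_1/\partial\theta]$ be the Jacobian of the projection of the torus onto the first phase plane. Its integral vanishes, so its zero set, the {\em caustic}, is not empty. We assume $\det B\neq0$ and $\nabla\Delta\neq0$ on the caustic. The second condition requires a coupled $H$. Let $\hbar C/2$ be the covariance of the actions in $\varphi_0$. {\em For $\delta\le\hbar^{5/4}$ and any $\epsilon>0$, uniformly for $\tau\le\hbar^{\epsilon-1/2}$,}
\begin{equation}
\FP(t)=[1+o(1)]\;\EE\,\Pi(-\tau\nu+\vartheta,\tau B),
\label{eq:late}
\end{equation}
{\em where $\vartheta$ is a centered Gaussian variable with covariance $\hbar\tau^2BCB/4$.} Note that the error is relative, and that this covariance is half the angular covariance of the stretched packet.

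For bounded $\tau$ this follows from (\ref{eq:old}). We may therefore assume that $\tau\to\infty$ and that $\theta_c=-\tau\nu$ converges on the torus to some $\theta_*$. Setting $Q=1$ in (\ref{eq:master}) changes $\FP^{1/4}$ by $O(\hbar^{1/4})=o(\tau^{-1/2})$. This is negligible, since the purity found below is at least $c\tau^{-2}$ with $c>0$.

We describe the stretched packet as a WKB state, as in \cite{WKB}. Its length $\ell=\tau\sqrt\hbar\le\hbar^\epsilon$ is small, so up to $O(\hbar^\infty)$ only a neighborhood of $\theta_*$ matters. There the torus is a graph over $x$, after a common rotation of the two phase planes if necessary. Such a rotation is a local unitary, and a suitable one exists because $\det(\partial_\theta x+i\partial_\theta p)\neq0$ on a Lagrangian surface. Thus the generating function of (i) is available.

Define $x_c$ by $S_I(x_c,0)=\theta_c$, and put $\xi(x)=S_I(x,0)-\theta_c$ and $R=\xi'(x_c)$. In the action representation $\varphi_0\propto e^{-I\cdot\Lambda I/2\hbar}$ with ${\rm Re}\,\Lambda=C^{-1}$. Substituting $I=\sqrt\hbar u$, $x=x_c+\ell y$ and $\eta=\xi/\ell=Ry+O(\ell y^2)$, we find for the echo state
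\begin{equation}
\psi(x)\propto e^{iS(x,0)/\hbar}\int d^2u\,e^{i\tau(\eta\cdot u+u\cdot Bu/2)}\chi(y,u).
\end{equation}
Here $\chi=e^{-u\cdot\tilde\Lambda u/2}+O(\ell(1+|y|))$ with $\tilde\Lambda=\Lambda-iS_{II}(x_c,0)$. The estimate holds in ${\cal S}$ as a function of $u$, and also for all $y$ derivatives. In particular, the cubic part of $\tau v/\hbar$ is $O(\ell u^3)$.

Completing the square turns the integral into a constant times $e^{-i\tau\eta\cdot B^{-1}\eta/2}$ times the value of $e^{i\partial_u\cdot B^{-1}\partial_u/2\tau}\chi$ at $u=-B^{-1}\eta$. This operator is $1+O(1/\tau)$ on ${\cal S}$. Hence
\begin{equation}
\psi=\ell^{-1}a(y)e^{i\Phi(x)/\hbar},\quad a=a_0+O(\ell+1/\tau)\ \ {\rm in}\ {\cal S},
\end{equation}
where $a_0\propto e^{-y\cdot\Gamma y/2}$ is normalized, $\Gamma=R^{\rm t}(BCB)^{-1}R$, and
\[
\Phi=S(x,0)-\frac{\xi\cdot B^{-1}\xi}{2\tau}-\frac{\xi\cdot B^{-1}({\rm Im}\,\tilde\Lambda)B^{-1}\xi}{2\tau^2}.
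\]
We cut $a$ off at $|y|\sim\hbar^{-\epsilon/4}$, at a cost $O(\hbar^\infty)$. Let $\beta$ and $\gamma$ be the value and the gradient of $\partial_1\partial_2\Phi$ at $x_c$. They are smooth functions of $\theta_c$ and $1/\tau$. Since $\partial_1\partial_2S=\partial p_1/\partial x_2$, we have $\beta=\Delta\det R+O(1/\tau)$.

The purity is an integral of four factors, alternately $\psi$ and $\psi^*$, taken at the corners of a rectangle in the $y$ plane with center $Y$ and sides $w_1,w_2$. The alternating sum of their phases is the integral of $\partial_1\partial_2\Phi/\hbar$ over the corresponding rectangle in $x$. Therefore
\begin{equation}
\PP[\psi]=\int d^2Y\,d^2w\,A\,e^{i\tau^2w_1w_2(\beta+\ell\gamma\cdot Y+\ell^2r)},
\end{equation}
where $r$ and its derivatives are $O(1+Y^2+w^2)$, and
\[
A=a_0(Y)^4e^{-(\Gamma_{11}w_1^2+\Gamma_{22}w_2^2)/2}+O(\ell+1/\tau)\ \ {\rm in}\ {\cal S}.
\]
If $\Delta(\theta_*)=0$, then $|\gamma|$ is bounded below and we remove $r$ by taking $Y+\ell r\gamma/|\gamma|^2$ as the new variable. Otherwise $|\beta|$ is bounded below, and we use $w_1[1+\ell^2r/(\beta+\ell\gamma\cdot Y)]$ instead of $w_1$. Either change is close to the identity on the support of $A$ and alters $A$ by $O(\ell)$ in ${\cal S}$.

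Put $q=\tau^2(\beta+\ell\gamma\cdot Y)$. The Gaussian part of $A$ now contributes
\begin{equation}
\EE\,P_0(q),\qquad P_0(q)=\left(\frac{\det\Gamma}{\Gamma_{11}\Gamma_{22}+q^2}\right)^{1/2},
\label{eq:model}
\end{equation}
where $Y$ is Gaussian with covariance $(4\Gamma)^{-1}$. This is at least $c/n$, with $n=1+\tau^2|\beta|+s=O(\tau^2)$ and $s=\tau^2\ell|\gamma|$. For the rest of $A$, integration over $w_1$ and then $w_2$ gives the bound
\[
O(\ell+1/\tau)\int d^2Y\,(1+|Y|)^{-5}(1+|q|)^{-1}.
\]
Because $n\le1+|q|+s(1+|Y|)$, this integral is $O(n^{-1}\ln(2+s))$. So $\PP[\psi]$ equals (\ref{eq:model}) with a relative error $O((\ell+1/\tau)\ln\tau)$, which tends to zero.

It remains to identify (\ref{eq:model}) with the right side of (\ref{eq:late}). The calculation is valid for any center $\theta$ near $\theta_*$. Letting $\hbar\to0$ in it at fixed $\tau$ shows that
\begin{equation}
\Pi(\theta,\tau B)=[1+O(1/\tau)]\,P_0(\tau^2\beta),
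\label{eq:Pi}
\end{equation}
with $\Gamma$ and $\beta$ evaluated at $\theta$. The variable $\vartheta=\ell RY$ has the stated covariance. Replacing $\theta_c$ by $\theta_c+\vartheta$ changes $\Gamma$ by $O(\ell Y)$, and it changes $\beta$ by $\ell\gamma\cdot Y+O(\ell|Y|/\tau+\ell^2Y^2)$. This last remainder is irrelevant off the caustic. On the caustic it is removed by the same change of $Y$ as before, with the same error bound. This proves (\ref{eq:late}).

Away from the caustic we thus find
\begin{equation}
\FP\simeq\big[\tau^2\,|\Delta(-\tau\nu)\det B|\sqrt{\det C}\,\big]^{-1},
\end{equation}
in contrast with the $1/\tau$ tail for uncoupled subsystems \cite{ZP}. Within $O(1/\tau)$ of each transversal crossing of the caustic, however, there is a value of $\tau$ at which $\beta=0$. By (\ref{eq:Pi}) the classical law revives there to a value of order one, however late the crossing. The true height of the revival follows from (\ref{eq:model}),
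\begin{equation}
\frac{\FP}{\Pi[\tau\bar V]}\simeq\frac{e^{1/(4\mu^2)}}{\sqrt{2\pi}\,\mu}K_0\Big(\frac1{4\mu^2}\Big),\quad
\mu^2=\hbar\tau^6\frac{\gamma\cdot\Gamma^{-1}\gamma}{4\Gamma_{11}\Gamma_{22}},
\end{equation}
where $K_0$ denotes the modified Bessel function. This ratio falls from one to zero, as $\mu^{-1}\ln\mu$ for large $\mu$.

For $\tau\ll\hbar^{-1/6}$ we have $s\to0$, so (\ref{eq:old}) holds with vanishing relative error. If $\nu_1/\nu_2$ is irrational, transversal crossings recur with bounded gaps, and the exponent $1/6$ is sharp. Beyond this time the state is no longer Gaussian, yet away from the caustic its purity keeps the Gaussian value almost up to $\tau\sim\hbar^{-1/2}$.

As an illustration we take the integrable example of \cite{PSZ}, the resonant Jaynes-Cummings model for a spin $J=1/\hbar$,
\begin{gather}
H=\omega_{\rm f}{\cal N}+{\cal E},\qquad V=j_z=\hbar J_z,\\
{\cal N}=\hbar(a^\dagger a+J_z),\quad{\cal E}=\frac{\hbar G}{\sqrt{2J}}(aJ_++{\rm h.c.}).\nonumber
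\end{gather}
A regular torus with ${\cal E}\neq0$ avoids the poles of the spin sphere. Near it the Holstein-Primakoff representation brings the model into our setting, and turns the spin coherent state into a Gaussian up to $O(\sqrt\hbar)$. Since ${\cal N}$ commutes with ${\cal E}$ and $V$, the echo does not depend on $\omega_{\rm f}$. We can therefore choose $\omega_{\rm f}$ to make the torus Diophantine.

The classical inversion obeys
\[
(dj_z/dt)^2=2G^2({\cal N}-j_z)(1-j_z^2)-{\cal E}^2 .
\]
It depends on a single angle, which advances at the Rabi frequency $\omega_R({\cal N},{\cal E})$, and so $W''=\omega_R^{-2}dj_z/dt$. Up to local unitaries, the Gaussian in (\ref{eq:new}) is $\exp(i\delta t^2W''\hat A_1\hat A_2)\psi_0$ with $\hat A_j=\nabla_j\omega_R\cdot\hat\zeta_j$. A Gaussian integral then gives, for $\hbar\ll\delta\ll1$ and bounded $\delta t^2$,
\begin{equation}
\FP\simeq\left[1+\delta^2t^4\,\frac{|\nabla_1\omega_R|^2|\nabla_2\omega_R|^2}{\omega_R^4}\Big(\frac{dj_z}{dt}\Big)^2\right]^{-1/2}.
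\label{eq:JC}
\end{equation}
The gradients are taken at $z_0$, on the unit sphere and in the oscillator plane. Both are nonzero for almost every $z_0$. Indeed, $\omega_R$ is analytic and not constant, since it grows as $G\sqrt{2{\cal N}}$, while $\nabla_j{\cal N}$ and $\nabla_j{\cal E}$ are independent whenever $dj_z/dt\neq0$.

Thus the model of \cite{PSZ} itself has the classical time scale $\delta^{-1/2}$. The simulations there used $\lambda=0.4$ and $0.02$ and did not probe this regime. According to (\ref{eq:JC}) the spin disentangles at every turning point of the inversion. These points also form the caustic, as $|\Delta|=|dj_z/dt|/\omega_R$. Recoherences tied to the shape of the classical spin orbit were observed numerically in the forward evolution of this model in \cite{Angelo}.

In summary, the entanglement produced by a regular echo depends on the ratio $\delta/\hbar$ even when both parameters are small. For $\delta\ll\hbar$ the decay is governed by the averaged perturbation and takes a time $1/\delta$. Otherwise it is generically driven by the oscillating part of the perturbation, starts quartically and takes a time $\delta^{-1/2}$. Both limiting laws are independent of $\hbar$, and Eqs.~(\ref{eq:cross}) and (\ref{eq:two}) connect them. We have not treated resonant tori, times $t\gg\delta^{-1/2}$ when $\delta\gg\hbar$, or the saturation that sets in once the packet wraps around the torus.

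\end{document}
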